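\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sR}{\mathscr R}
\newcommand{\sfA}{\mathsf A}
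\newcommand{\sfC}{\mathsf C}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfN}{\mathsf N}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\wOm}{\widetilde{\Omega}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\newcommand{\van}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of the injectivity theorem]{Du Bois complexes and principal parts:\\ A short proof of the injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kov\'acs's injectivity theorem for varieties with pre-$(m-1)$-Du~Bois singularities, conjectured by Popa, Shen, and Vo. It uses neither cyclic covers nor Hodge modules: the theorem is deduced from Deligne's $E_1$-degeneration by taking Taylor expansions of forms that vanish along a general hypersurface.
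\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
On a singular complex variety $X$, the part played in Hodge theory by the sheaves of $p$-forms is taken over by the complexes $\Om_X^p$ of Du~Bois \cite{DB81}. Comparing these complexes with sheaves leads to Du~Bois singularities when $p=0$, and to their higher versions in general. Following \cite{SVV23}, one says that $X$ has \emph{pre-$m$-Du~Bois} singularities if $h^0(\Om_X^p)\to\Om_X^p$ is a quasi-isomorphism for $0\le p\le m$. For $m=-1$ this is no condition.

A basic tool in the study of these singularities is the following result, conjectured by Popa, Shen, and Vo \cite[Conjecture~G]{PSV24} and due to Kov\'acs \cite[Thm.~1.1]{Kov25}. The purpose of this paper is to give it a short proof.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
If a variety $X$ has pre-$(m-1)$-Du~Bois singularities, then the natural morphism
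\[
\RHom_X(\Om_X^m,\omega_X^\bullet)\longrightarrow \RHom_X(h^0(\Om_X^m),\omega_X^\bullet)
\]
induces an injection on every cohomology sheaf.
\end{thm}

\begin{rem}
Two things make this hard to extract from Hodge theory. One has to compactify $X$, and the hypothesis may fail at infinity. Moreover, Hodge theory gives information on truncated de~Rham complexes, whose differentials are not $\sO$-linear, so that Serre vanishing does not apply to them.
\end{rem}

The case $m=0$ is a theorem of Kov\'acs and Schwede \cite[Thm.~3.3]{KS16}. A version for local complete intersections is \cite[Thm.~A]{MP25}, and isolated singularities are treated in \cite[Thm.~D]{PSV24}. There are two earlier approaches to the general case. Kov\'acs \cite[\S\S5--8]{Kov25} studies logarithmic Du~Bois complexes under hyperplane sections and cyclic covers, and then builds a series of auxiliary objects to deal with the locus at infinity. Chen, Dirks, and Olano \cite[Thm.~C]{CDO26} extend Saito's duality for filtered differential complexes and apply a strictness theorem from the theory of mixed Hodge modules. Their method also gives results on local cohomology that are not addressed here.

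The proof below combines classical theorems (Deligne's degeneration, GAGA, Bertini, Serre duality and vanishing) with two local computations. Both concern the complex
\[
\sO(-(m+1)H)\longrightarrow\Omega^1(-mH)\longrightarrow\dots\longrightarrow\Omega^m(-H)
\]
attached to a general hypersurface $H$. The first, Lemma~\ref{lem:local}, shows that Hodge theory applies to this complex. The second, Lemma~\ref{lem:jets}, shows that Taylor expansion maps any complex of this shape to $\sfJ(-H)$, where $\sfJ$ is an $\sO$-linear complex \emph{that does not depend on $H$}. Serre vanishing can then be applied to $\sfJ$. This yields a statement valid on every projective variety, and the hypothesis on the singularities is used only afterwards, on an affine chart. In particular, nothing needs to be done at infinity. The same proof gives the variant for K\"ahler differentials found in \cite[Thm.~C(2)]{CDO26} and \cite[Thm.~5.2]{Nin26}.

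Several ingredients are borrowed. Passing from hypercohomology to cohomology sheaves by Serre vanishing is the method of \cite{KS16}. Factoring a Hodge theoretic surjection through the truncated complex of the sheaves $h^0(\Om^p_X)$ is done in \cite{PSV24,Kov25}, and compactly supported cohomology is a familiar source of injectivity theorems, see for instance \cite{Fuj13}. Lemma~\ref{lem:local} is the analogue for zeros of Deligne's comparison between logarithmic forms and the pole order filtration \cite[II.3.13]{Del70}. The complex $\sfJ$ is a truncation of Grothendieck's linearization \cite{Gro68}, and may be viewed as a finite order counterpart of the induced $\mathscr D$-modules in \cite{CDO26}. What is new is the way these are combined.

The paper is organized as follows. Notation and a standard lemma are in Section~\ref{sec:prelim}, and a model for the Du~Bois complex is fixed in Section~\ref{sec:forms}. Hodge theory enters in Section~\ref{sec:hodge}. The theorem is proved in Section~\ref{sec:jets}, and two known consequences are recalled in Section~\ref{sec:appl}.

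\section{Preliminaries}\label{sec:prelim}

\noindent
Varieties are reduced schemes of finite type over $\bC$, and may be reducible or of mixed dimension. An integer $m\ge0$ is fixed throughout. We write $\bP=\bP^N_\bC$ and $\sO=\sO_\bP$, and regard sheaves on a closed subvariety $X\subseteq\bP$ as sheaves on $\bP$. The derived category of complexes of $\sO$-modules with bounded coherent cohomology is denoted by $\Dcoh(\bP)$, and $h^q$ denotes the $q$-th cohomology sheaf.

\subsection{Serre duality and vanishing}

Put $\bD=\RHom_\bP(-,\omega_\bP[N])$. By duality for closed embeddings, $\bD$ agrees with $\RHom_X(-,\omega_X^\bullet)$ on $\Dcoh(X)$. Serre duality is a functorial isomorphism $\bH^q(\bP,\bD\sfM)\simeq\bH^{-q}(\bP,\sfM)^\vee$ for $\sfM\in\Dcoh(\bP)$. For both facts see \cite[III.5, III.6]{Har66}.

\begin{lem}\label{lem:serre}
Let $\theta\colon\sfM\to\sfN$ be a morphism in $\Dcoh(\bP)$. If $\bH^q(\bP,\sfM(-e))\to\bH^q(\bP,\sfN(-e))$ is zero for all $q$ and all $e\gg0$, then $h^q(\bD\sfN)\to h^q(\bD\sfM)$ is zero for all $q$.
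\end{lem}

\begin{proof}
Let $e\gg0$. By Serre duality, $\bH^q(\bP,(\bD\sfN)(e))\to\bH^q(\bP,(\bD\sfM)(e))$ is zero. By Serre vanishing this is the map $H^0(\bP,h^q(\bD\sfN)(e))\to H^0(\bP,h^q(\bD\sfM)(e))$, and the sheaf $h^q(\bD\sfN)(e)$ is globally generated.
\end{proof}

\subsection{Differential complexes}

\begin{defn}
Let $\sR$ be a sheaf of commutative $\bC$-algebras. A $\bC$-linear map $d\colon\sF\to\sG$ of $\sR$-modules has \emph{order $\le1$} if the commutator $[d,g]$ is $\sR$-linear for every local section $g$ of $\sR$. In that case, for every ideal $\sI\subseteq\sR$ and every $k\ge0$,
\begin{equation}\label{eq:leibniz}
d(\sI^{k+1}\sF)\subseteq\sI^k\sG .
\end{equation}
This follows from $d(gs)=g\,ds+[d,g]s$ by induction on $k$.
\end{defn}

\begin{defn}\label{def:diffcx}
A \emph{differential complex} on $\bP$ is a double complex $\sfC$ of $\sO$-modules $\sfC^{p,q}$, with $0\le p\le m$ and $q\ge-1$, such that
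\begin{enumerate}
\item $d\colon\sfC^{p,q}\to\sfC^{p+1,q}$ has order $\le1$, and
\item $\delta\colon\sfC^{p,q}\to\sfC^{p,q+1}$ is $\sO$-linear, and each \emph{column} $\sfC^p:=(\sfC^{p,\bullet},\delta)$ lies in $\Dcoh(\bP)$.
\end{enumerate}
We identify $\sfC$ with its total complex, so the last column gives a subcomplex $\sfC^m[-m]\subseteq\sfC$. If $H\subset\bP$ is a hypersurface with ideal $\sI_H$, then by \eqref{eq:leibniz} there is a subcomplex
\[
\sfC\van H\subseteq\sfC,\qquad \sfC\van H^{p,q}:=\sI_H^{\,m+1-p}\,\sfC^{p,q}.
\]
The same notation is used for the truncated de~Rham complex $\Omega_Y^{\le m}=[\sO_Y\to\dots\to\Omega_Y^m]$ of a manifold $Y$ and a divisor on $Y$.
\end{defn}

\section{Complexes of differential forms}\label{sec:forms}

\noindent
Let $X\subseteq\bP$ be a closed subvariety, and let $\varepsilon\colon X_\bullet\to X$ be the semi-simplicial variety attached to a cubical hyperresolution. It consists of finitely many smooth projective varieties $X_a$ and satisfies cohomological descent. By definition $\Om_X^p=R\varepsilon_*\Omega^p_{X_\bullet}$. This object of $\Dcoh(X)$ is independent of $X_\bullet$ and compatible with restriction to open subsets \cite{DB81}, \cite[Ch.~5, \S7.3]{PS08}. Put $\wOm_X^p=h^0(\Om_X^p)$.

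We represent these objects by means of Godement's canonical flasque resolution $G^\bullet$ in the Zariski topology. For $0\le p\le m$ let
\[
\sfK^{p,q}=\bigoplus_{a+b=q}\varepsilon_{a*}G^b\Omega^p_{X_a},
\]
where $d$ is induced by the exterior derivative, and $\delta$ combines the simplicial and Godement differentials. The functors $\varepsilon_{a*}G^b$ are additive and exact, and respect multiplication by local functions on $\bP$. Hence $d$ still has order $\le1$, and $\sfK$ is a differential complex whose column $\sfK^p$ represents $\Om_X^p$. The subsheaves $\wOm_X^p=\ker(\delta\colon\sfK^{p,0}\to\sfK^{p,1})$ are preserved by $d$, and pulling back K\"ahler forms gives morphisms of complexes $\Omega_X^{\le m}\to\wOm_X^{\le m}\to\sfK$.

\begin{notation}\label{not:AKC}
Let $\sfA$ be either $\wOm_X^{\le m}$ or $\Omega_X^{\le m}$. (Only the first is needed for Theorem~\ref{thm:intro}.) Let $\sfC$ be the differential complex obtained by adjoining $\sfA$ to $\sfK$ as the row $q=-1$. Thus $\sfK\subseteq\sfC$, the total complex of $\sfC$ is the cone of $\sfA\to\sfK$, and the column $\sfC^p$ is the cone of $\sfA^p\to\Om_X^p$.
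\end{notation}

\section{Hypersurface sections and cohomology}\label{sec:hodge}

\noindent
For a smooth divisor $D$ on a complex manifold $Y$, let $\Omega^\bullet_{Y,D}=\ker(\Omega_Y^\bullet\to\Omega_D^\bullet)$.

\begin{lem}\label{lem:local}
The inclusion $\Omega_Y^{\le m}\van D\subseteq\Omega_{Y,D}^{\le m}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The two complexes agree off $D$. Near a point of $D$, write $Y$ as the product of $D$ and a disc with coordinate $z$. A germ of $\Omega^p_{Y,D}$ has a unique expansion
\[
\sum_{k\ge1}\left(z^k\alpha_k+z^{k-1}dz\wedge\beta_k\right),\qquad \alpha_k\in\Omega_D^p,\quad\beta_k\in\Omega_D^{p-1},
\]
and $d$ acts by $(\alpha_k,\beta_k)\mapsto(d\alpha_k,\,k\alpha_k-d\beta_k)$. The germ is divisible by $z^{m+1-p}$ in $\Omega^p_Y$ exactly when $\alpha_k=0$ for $p\le m-k$ and $\beta_k=0$ for $p-1\le m-k$. So the quotient of the two complexes is the direct sum, over $1\le k\le m$, of the shifted cones of multiplication by $k$ on $\Omega_D^{\le m-k}$. These cones are acyclic.
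\end{proof}

\begin{notation}\label{not:H}
In the setting of Section~\ref{sec:forms}, let $H\subset\bP$ be a general hypersurface of degree $e\ge1$. By Bertini's theorem each $H_a=\varepsilon_a^*H$ is a smooth, possibly empty, divisor on $X_a$. Moreover, $H$ contains no associated point of the coherent sheaves $\sfA^p$. As the functors $\varepsilon_{a*}G^b$ are exact, it follows that
\begin{enumerate}
\item local equations of $H$ are nonzerodivisors on every $\sfC^{p,q}$, and
\item $\sfK\van H$ represents $R\varepsilon_*\bigl(\Omega_{X_\bullet}^{\le m}\van{H_\bullet}\bigr)$.
\end{enumerate}
Let $\jmath\colon X\setminus H\to X$ be the inclusion.
\end{notation}

By proper base change, $H_\bullet\to X\cap H$ also satisfies cohomological descent. Deligne's theory for the relative cohomology of the pair $(X,X\cap H)$ therefore reads as follows. This is all the Hodge theory that we need.

\begin{thm}[{\cite[\S\S8.1--8.3]{Del74}, cf.~\cite[Thm.~4.1]{Kov11}}]\label{thm:deligne}
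In the analytic topology, the inclusion of the constants induces isomorphisms $H^q(X,\jmath_!\bC)\simeq\bH^q(X_\bullet,\Omega^\bullet_{X_\bullet,H_\bullet})$, and the spectral sequence of the filtration by degree of forms degenerates at $E_1$. In particular, the maps
\[
H^q(X,\jmath_!\bC)\longrightarrow\bH^q(X_\bullet,\Omega^{\le m}_{X_\bullet,H_\bullet})
\]
are surjective.
\end{thm}

\begin{prop}\label{prop:hodge}
The map $\bH^q(\bP,\sfK\van H)\to\bH^q(\bP,\sfC\van H)$ is zero for every $q$.
\end{prop}

\begin{proof}
As $\sfC\van H$ is the cone of $\sfA\van H\to\sfK\van H$, we have to show that
\[
u\colon\bH^q(X,\sfA\van H)\longrightarrow\bH^q(X_\bullet,\Omega_{X_\bullet}^{\le m}\van{H_\bullet})
\]
is surjective. Both complexes consist of coherent sheaves and differential operators on projective varieties. By GAGA \cite{Ser56}, applied term by term, we may pass to the analytic topology. Over $X\setminus H$ the constants give a morphism of complexes $\bC\to\sfA=\sfA\van H$, which extends by adjunction to $\jmath_!\bC\to\sfA\van H$. The composition
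\[
H^q(X,\jmath_!\bC)\longrightarrow\bH^q(X,\sfA\van H)\xrightarrow{\ u\ }\bH^q(X_\bullet,\Omega_{X_\bullet}^{\le m}\van{H_\bullet})\longrightarrow\bH^q(X_\bullet,\Omega^{\le m}_{X_\bullet,H_\bullet})
\]
is the surjection of Theorem~\ref{thm:deligne}. Its last arrow is an isomorphism by Lemma~\ref{lem:local}, applied on each $X_a$. Hence $u$ is surjective.
\end{proof}

\section{Principal parts}\label{sec:jets}

\noindent
The next lemma replaces a differential complex by an $\sO$-linear one, in a way that works for all hypersurfaces at once.

\begin{lem}\label{lem:jets}
For every differential complex $\sfC$ there are a complex of $\sO$-modules $\sfJ\in\Dcoh(\bP)$ and a $\bC$-linear morphism of complexes $\tau\colon\sfC\to\sfJ$ with the following properties.
\begin{enumerate}
\item The restriction $\sfC^m[-m]\to\sfJ$ of $\tau$ is $\sO$-linear. It is a quasi-isomorphism over any open set on which $\sfC^0,\dots,\sfC^{m-1}$ are acyclic.
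\item $\tau(\sfC\van H)\subseteq\sI_H\sfJ$ for every hypersurface $H\subset\bP$.
\item If local equations of $H$ are nonzerodivisors on every $\sfC^{p,q}$, then $\sI_H\sfJ=\sfJ(-H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sR=\sO\otimes_\bC\sO$, and let $\sI\subseteq\sR$ be the kernel of the multiplication map to $\sO$. The sheaf of principal parts of order $k$ of an $\sO$-module $\sF$ is
\[
\sP^k(\sF)=(\sO\otimes_\bC\sF)\big/\sI^{k+1}(\sO\otimes_\bC\sF)=(\sR/\sI^{k+1})\otimes_\sO\sF,
\]
an $\sO$-module through the left factor \cite[16.7]{EGA}. Since $\bP$ is smooth, $\sI^i/\sI^{i+1}\simeq\Sym^i\Omega^1_\bP$ is locally free. Therefore $\sP^k(\sF)$ has a finite filtration by $\sO$-submodules, functorial in $\sF$, with quotients
\begin{equation}\label{eq:gr}
\Sym^i\Omega^1_\bP\otimes_\sO\sF,\qquad 0\le i\le k.
\end{equation}

The differentials $1\otimes d$ and $1\otimes\delta$ of the double complex $\sO\otimes_\bC\sfC$ are linear over the left factor. Over $\sR$, the second is linear and the first has order $\le1$, because $[1\otimes d,g\otimes g']=g\otimes[d,g']$. By \eqref{eq:leibniz} they descend to the quotients
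\[
\sfJ^{p,q}:=\sP^{m-p}(\sfC^{p,q}).
\]
This defines an $\sO$-linear double complex $\sfJ$, and $\tau(s):=1\otimes s$ is a morphism of complexes.

By \eqref{eq:gr}, the column $\sfJ^p$ is a successive extension of the complexes $\Sym^i\Omega^1_\bP\otimes\sfC^p$ with $i\le m-p$. So it lies in $\Dcoh(\bP)$, and it is acyclic wherever $\sfC^p$ is. Also $\sfJ^m=\sfC^m$, and $\tau$ is the identity on this column. This shows that $\sfJ\in\Dcoh(\bP)$ and proves (i).

Let $f$ be a local equation of $H$ and let $k=m+1-p$. Then
\[
1\otimes f^k\equiv(1\otimes f-f\otimes1)^k \pmod{f\otimes1}.
\]
The right hand side lies in $\sI^k$, so it annihilates $\sfJ^{p,q}$. Hence $\tau(f^ks)\in f\,\sfJ^{p,q}$ for $s\in\sfC^{p,q}$, which is (ii). Finally, a nonzerodivisor on $\sfC^{p,q}$ is a nonzerodivisor on $\sfJ^{p,q}$ by \eqref{eq:gr}. This gives (iii).
\end{proof}

We can now prove Theorem~\ref{thm:intro}, together with its variant for K\"ahler differentials.

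\begin{thm}\label{thm:main}
Let $U$ be a variety, and let $\sfA_U^\bullet$ be either $\wOm_U^\bullet$ or $\Omega_U^\bullet$. Assume that $\sfA_U^p\to\Om_U^p$ is a quasi-isomorphism for $0\le p<m$. Then for every $q$ the natural map
\[
h^q\bigl(\RHom_U(\Om_U^m,\omega_U^\bullet)\bigr)\longrightarrow h^q\bigl(\RHom_U(\sfA_U^m,\omega_U^\bullet)\bigr)
\]
is injective.
\end{thm}

\begin{proof}
The question is local, so let $U$ be closed in $\bA^N$ and let $X$ be its closure in $\bP$. Take $\sfA$, $\sfK$ and $\sfC$ as in Notation~\ref{not:AKC}, and $\tau\colon\sfC\to\sfJ$ as in Lemma~\ref{lem:jets}. Restricting $\tau$ gives an $\sO$-linear morphism
\[
\theta\colon\sfK^m[-m]\hookrightarrow\sfC^m[-m]\longrightarrow\sfJ .
\]
Let $H$ be a general hypersurface of any degree $e\ge1$. By \ref{not:H}(i) and Lemma~\ref{lem:jets}(ii),(iii), the morphism $\theta\otimes\sO(-H)$ factors, as a morphism of complexes of abelian sheaves, as
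\[
\sfK^m(-H)[-m]=\sI_H\sfK^m[-m]\hookrightarrow\sfK\van H\hookrightarrow\sfC\van H\xrightarrow{\ \tau\ }\sI_H\sfJ=\sfJ(-H).
\]
The middle arrow is zero on hypercohomology by Proposition~\ref{prop:hodge}. Thus $\theta\otimes\sO(-e)$ is zero on hypercohomology for every $e\ge1$, and Lemma~\ref{lem:serre} shows that $h^q(\bD\theta)=0$ for all $q$.

Now restrict to $\bA^N$. There the columns $\sfC^0,\dots,\sfC^{m-1}$ are acyclic by assumption, so $\sfC^m[-m]\to\sfJ$ is a quasi-isomorphism by Lemma~\ref{lem:jets}(i). Consequently, for every $q$, the first map in the exact sequence
\[
h^q(\bD\sfC^m)\longrightarrow h^q(\bD\sfK^m)\longrightarrow h^q(\bD\sfA^m)
\]
vanishes on $\bA^N$. So the second is injective on $\bA^N$, where it is the map in the statement.
\end{proof}

\begin{rem}
The hypothesis for $m$ implies the hypothesis for every smaller integer. Hence the conclusion holds with $m$ replaced by any $p\le m$, which is the form of the theorem stated in \cite[\S8]{Kov25}.
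\end{rem}

\section{Applications}\label{sec:appl}

\noindent
For the reader's convenience we recall how two of the consequences drawn in \cite[\S9]{Kov25} follow.

\begin{cor}
If a variety $X$ has pre-$(m-1)$-Du~Bois singularities near a point $x$, then $H^q_x(X,\wOm_X^p)\to\bH^q_x(X,\Om_X^p)$ is surjective for all $q$ and all $p\le m$.
\end{cor}

\begin{proof}
By local duality over $\sO_{X,x}$ \cite[V.6.2]{Har66}, these maps are the Matlis duals of the stalks at $x$ of the injections of Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
A variety $X$ has pre-$m$-Du~Bois singularities as soon as $\wOm_X^p\to\Om_X^p$ admits a left inverse in $\Dcoh(X)$ for all $p\le m$.
\end{cor}

\begin{proof}
By induction, $X$ has pre-$(m-1)$-Du~Bois singularities. The dual of $\wOm_X^m\to\Om_X^m$ is then injective on cohomology sheaves by Theorem~\ref{thm:main}, and it is surjective on them because it has a right inverse. So it is a quasi-isomorphism, and biduality finishes the proof.
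\end{proof}

\end{document}
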